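\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\newtheorem*{BMtheorem}{Theorem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Directions of digraphs: all rays and all infinite orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Melcher matched the ends and limit edges of a digraph with its directions. Their theorem concerns only solid rays, and only the deletion of finitely many vertices. We remove both restrictions.

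Our main result describes, for every infinite cardinal $\kappa$, all compatible ways of choosing an ideal of the reachability order of $D-X$ for the vertex sets $X$ of size less than $\kappa$. They correspond bijectively to equivalence classes of rays and of butterfly models of uncountable directed hypercubes. For $\kappa=\aleph_0$ this gives a direction theorem for Zuther's ends. For uncountable $\kappa$, the compatible choices of strong components correspond to classes of complete butterfly minors of order $\kappa$.

We also extend to all infinite orders the correspondence for limit edges and Bowler and Reich's direction theorem for connectoids, and we determine which infinite tangles of a digraph come from ends.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
An end of a graph $G$ can be described by the rays that run towards it, as Halin~\cite{Halin} did. It can also be described by its \emph{direction}, which records for each finite vertex set $X$ the component of $G-X$ in which the end lies. Every compatible choice of components arises from an end in this way. This was shown by Robertson, Seymour and Thomas~\cite{RST}, in the language of havens, and by Diestel and K\"uhn~\cite{DK}.

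B\"urger and Melcher~\cite{BM} found a version for digraphs $D$. A directed ray is \emph{solid} if, whichever finite set $X$ is deleted, one strong component of $D-X$ contains a tail of it. Solid rays belong to the same \emph{end} $\omega$ if they always select the same strong component $C(X,\omega)$. A \emph{vertex-direction} assigns a strong component $g(X)$ of $D-X$ to each finite $X$, with $g(Y)\subseteq g(X)$ for $X\subseteq Y$.

\begin{BMtheorem}[{\cite[Theorem~2]{BM}}]
Every vertex-direction of an infinite digraph has the form $X\mapsto C(X,\omega)$ for exactly one end $\omega$.
\end{BMtheorem}

\noindent From this they derived a second bijection, between `limit edges' and `edge-directions' \cite[Theorem~3]{BM}. Bowler and Reich~\cite{BR} later extended the first bijection to connectoids, which also capture hypergraphs, bidirected graphs and finitary matroids.

These results have two limitations. The first is solidity: an acyclic digraph has no solid ray, however rich its structure at infinity. Zuther's ends~\cite{Zuther} do account for all rays. They are the classes of rays and reverse rays that are joined by infinitely many disjoint paths in both directions, and they underlie much recent work, such as \cite{HH,Reich}. The theorem above does not describe them.

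The second limitation is that only finite sets are deleted. For an undirected graph and uncountable $\kappa$, one can choose components of $G-X$ compatibly for all $|X|<\kappa$ if and only if $G$ has a $K_\kappa$ minor~\cite{RST}. We are not aware of an earlier counterpart for digraphs or connectoids.

\subsection*{This paper.}
Let $\kappa$ be an infinite cardinal, and call a set \emph{small} if it has size less than $\kappa$. For $U\subseteq V(D)\sm X$ let $\dc{U}_X$ be the set of vertices that can reach $U$ in $D-X$. An \emph{ideal} of $D-X$ is a non-empty set $I=\dc{I}_X$ any two of whose vertices can reach a common vertex of $I$ in $D-X$. A set $U$ \emph{generates} $I$ if $I=\dc{U}_X$, and the least size of such a set is the \emph{cofinality} $\cof I$.

A \emph{forward direction of order $\kappa$} is a map $f$ that sends every small $X\subseteq V(D)$ to an ideal of $D-X$ so that
\[
f(X)=\dc{f(Y)}_X\qquad\text{whenever }X\subseteq Y .
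\]
We order these maps by pointwise inclusion. If all edges of $D$ come in inverse pairs, the ideals are just the components. In general, the vertex-directions are the forward directions whose values have cofinality $1$ (Lemma~\ref{lem:cofone}). Every ray $R$, solid or not, defines a forward direction of order $\aleph_0$: let $f_R(X)$ consist of the vertices that can reach a tail of $R$ in $D-X$.

Ordinary rays do not produce all forward directions, even of order $\aleph_0$. The missing objects turn out to be hypercubes. Let $Q_\lambda$ be the digraph on the finite subsets of $\lambda$ with an edge from $s$ to $s\cup\{\alpha\}$ for every $\alpha\in\lambda\sm s$. For uncountable $\lambda$, a \emph{$\lambda$-ray} in $D$ is a butterfly model of $Q_\lambda$ in $D$; see Section~\ref{sec:prelim} for models and their \emph{roots}. An \emph{$\aleph_0$-ray} is an ordinary ray, and all its vertices count as roots. A \emph{tail} of a $\lambda$-ray is the part indexed by the vertices of $Q_\lambda$, or of the ray, that are reachable from a fixed one.

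For a $\lambda$-ray $H$ and a $\lambda'$-ray $H'$ with $\lambda,\lambda'\ge\kappa$, write $H\preceq H'$ if for every tail of $H$ there are $\kappa$ disjoint paths from roots of this tail to roots of $H'$. We shall see that this is a preorder. Its equivalence classes are the \emph{forward $\kappa$-ends} of $D$. Each of them, $\omega$ say, defines a forward direction $f_\omega$ of order $\kappa$, just as a ray does. Our main result is that nothing else occurs:

\begin{restatable}{mainresult}{thmForward}\label{thm:forward}
Let $D$ be a digraph and $\kappa$ an infinite cardinal. Then $\omega\mapsto f_\omega$ is an order isomorphism from the forward $\kappa$-ends of $D$ to its forward directions of order $\kappa$. The least $\lambda\ge\kappa$ for which $\omega$ contains a $\lambda$-ray is the least $\lambda\ge\kappa$ for which all values of $f_\omega$ have cofinality at most $\lambda$.
\end{restatable}

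\noindent For $\kappa=\aleph_0$ and cofinality $1$ this is the theorem of B\"urger and Melcher. For $\kappa=\aleph_0$ and countable cofinality it describes all Zuther ends that contain a ray, and reversing $D$ takes care of the others. No length $\lambda$ can be omitted, and the hypercube cannot be replaced by the more obvious candidate for a long ray, the transitive tournament on $\lambda$.

\emph{Vertex-directions of order $\kappa$} are defined as above, with `small' in place of `finite'. They are the infinite versions of the havens of~\cite{JRST}. For uncountable $\kappa$ they have much denser witnesses. A \emph{$\kappa$-clique} is a butterfly model of the complete digraph on $\kappa$ vertices. Two $\kappa$-cliques are \emph{equivalent} if there are $\kappa$ disjoint paths from roots of the first to roots of the second, and vice versa. We call the classes \emph{$\kappa$-ends}; the \emph{$\aleph_0$-ends} are the ends of~\cite{BM}. For small $X$, let $C(X,\omega)$ be the strong component of $D-X$ that contains almost all roots of the cliques in $\omega$.

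\begin{restatable}{mainresult}{thmClique}\label{thm:clique}
Let $D$ be a digraph and $\kappa$ an uncountable cardinal. Then $\omega\mapsto C(\,\cdot\,,\omega)$ is a bijection from the $\kappa$-ends of $D$ to its vertex-directions of order $\kappa$. In particular, $D$ has a vertex-direction of order $\kappa$ if and only if it has the complete digraph on $\kappa$ vertices as a butterfly minor.
\end{restatable}

\noindent Theorem~\ref{thm:connectoid} is a version of this for connectoids. The second bijection of~\cite{BM} extends too, with the definitions given in Section~\ref{sec:limit}:

\begin{restatable}{mainresult}{thmLimit}\label{thm:limit}
Let $D$ be a digraph and $\kappa$ an infinite cardinal. Then $e\mapsto f_e$ is a bijection from the $\kappa$-limit edges of $D$ to its edge-directions of order $\kappa$.
\end{restatable}

Finally, one may ask whether every tangle of infinite order comes from an end. This fails already for undirected graphs, because of Diestel's ultrafilter tangles~\cite{Diestel}. Once forward ends are admitted, their directed analogue is the only obstruction:

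\begin{restatable}{mainresult}{thmTangle}\label{thm:tangle}
Let $\tau$ be a tangle of infinite order $\kappa$ in a digraph $D$. Then exactly one of the following holds:
\begin{enumerate}
\item $\tau$ is induced by a forward $\kappa$-end of $D$ or of its reverse;
\item there is a small set $X$ such that, for $\tau$-almost every vertex $v$, the vertices that reach $v$ or are reachable from $v$ in $D-X$ form a $\tau$-negligible set.
\end{enumerate}
If $D$ has no infinite independent set, then \textup{(i)} holds. Moreover, $\tau$ is induced by forward $\kappa$-ends of both $D$ and its reverse if and only if it is induced by a $\kappa$-end.
\end{restatable}

Ideals have served as points at infinity before, for instance in the causal boundary of a space-time~\cite{GKP}. Walicki~\cite{Walicki} uses $f_R(\emptyset)$ as a notion of end, and the sets $f_R(X)$ occur in Reich's paper~\cite{Reich}. Our dominating vertices are a higher-order form of those in \cite{DK,BM}. The only result we use without proof is the theorem of B\"urger and Melcher stated above, which we need for order $\aleph_0$ and cofinality $1$.

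Section~\ref{sec:prelim} fixes our terminology. In Section~\ref{sec:generation} we prove the generation lemma, our main tool, and in Section~\ref{sec:forward} we deduce Theorem~\ref{thm:forward}. Sections~\ref{sec:clique}, \ref{sec:limit} and~\ref{sec:tangles} contain the proofs of Theorems~\ref{thm:clique}, \ref{thm:limit} and~\ref{thm:tangle}.

\section{Preliminaries}\label{sec:prelim}
\noindent We work in ZFC. Throughout, $D$ is a digraph with vertex set $V$, and $\kappa$ is an infinite cardinal. Paths and rays are directed, and paths may be trivial. We sometimes identify a subdigraph with its vertex set, and we drop the braces of singletons. We write $u\le_X v$ if $D-X$ contains a path from $u$ to $v$, and $\uc{u}_X$ for the set of all such $v$.

The cofinality of an ideal is $1$ or infinite, since a finite subset of an ideal has an upper bound in it. If $f$ is a forward direction and $X\subseteq Y$ are small, then $f(Y)\subseteq f(X)$, and every path in $D-X$ that ends in $f(X)$ lies in $f(X)$.

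\begin{lemma}\label{lem:bound}
Let $f$ be a forward direction of order $\kappa$. Let $X_1,\dots,X_n$ be subsets of a small set $Y$, and let $v_i\in f(X_i)$. Then some $u\in f(Y)$ satisfies $v_i\le_{X_i}u$ for all $i$.
\end{lemma}
\begin{proof}
Each $v_i$ reaches some $u_i\in f(Y)$ in $D-X_i$. Take an upper bound of the $u_i$ in the ideal $f(Y)$.
\end{proof}

\begin{lemma}\label{lem:cofone}
Setting $f(X)=\dc{g(X)}_X$ defines a bijection between the vertex-directions $g$ of order $\kappa$ and the forward directions $f$ of order $\kappa$ whose values all have cofinality~$1$.
\end{lemma}
\begin{proof}
Given $g$ and $X\subseteq Y$, we have $\dc{f(Y)}_X=\dc{g(Y)}_X=\dc{g(X)}_X$. Conversely, given $f$, let $g(X)$ be the set of those vertices that generate $f(X)$ on their own. This is a strong component of $D-X$. For $X\subseteq Y$, it reaches $f(Y)$ and hence $g(Y)$ in $D-X$. As $g(Y)\subseteq f(X)$, it follows that $g(Y)\subseteq g(X)$.
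\end{proof}

An \emph{in-arborescence} is a rooted tree with all edges oriented towards the root, and an \emph{out-arborescence} is the reverse of one. A \emph{(butterfly) model} of a digraph $F$ in $D$ consists of disjoint subdigraphs $B_a=I_a\cup O_a$ of $D$, one for each $a\in V(F)$, and an edge of $D$ from $O_a$ to $I_b$ for each edge $ab$ of $F$. Here $I_a$ is an in-arborescence, $O_a$ is an out-arborescence, and they share their \emph{root} $r_a$ but no other vertex. The $B_a$ are the \emph{branch sets}. If such a model exists, then $F$ is a \emph{butterfly minor} of $D$; compare~\cite{AKKW} for finite digraphs. Note that for every edge $ab$ of $F$ there is a path from $r_a$ to $r_b$ in $D[B_a\cup B_b]$.

To treat regular and singular cardinals together, we attach to every uncountable $\kappa$ a cardinal $\theta$ and a set $M$. If $\kappa$ is regular, let $\theta=\aleph_0$ and $M=\{\kappa\}$. Otherwise let $\theta=\cf\kappa$, and let $M$ be a set of $\theta$ regular cardinals, all greater than $\theta$, with supremum $\kappa$. In both cases $|M|\le\theta<\kappa$, the members of $M$ are regular and greater than $\theta$, and every cardinal below $\kappa$ is smaller than some member of $M$.

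\section{Generation Lemma}\label{sec:generation}
\noindent A forward direction may have far more than $\kappa$ values. The purpose of this section is to generate all of them from a single set of $\kappa$ vertices, provided that each has cofinality at most $\kappa$. We first show that one value of large cofinality controls all the others.

\begin{lemma}\label{lem:extension}
Let $f$ be a forward direction of order $\kappa$, and suppose that $I=f(X_0)$ has cofinality $\lambda\ge\kappa$. For $r\in I$ put $T_r=I\cap\uc{r}_{X_0}$. Then $f$ extends to a forward direction $\hat f$ of order $\lambda$ with the following property. Whenever $|X|<\lambda$, there is an $r\in I$ such that $T_r$ avoids $X$ and $\hat f(X)=\dc{U\cap T_r}_X$ for every set $U$ that generates $I$. In particular, all values of $\hat f$ have cofinality at most $\lambda$.
\end{lemma}
\begin{proof}
Every path in $D-X_0$ from $T_r$ to $I$ lies in $T_r$. Hence any two vertices of $T_r$ reach a common vertex inside $T_r$. Also, every vertex of $T_r$ reaches, inside $T_r$, every generating set of $I$.

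Let $|X|<\lambda$. As $X\cap I$ does not generate $I$, some $T_r$ avoids $X$. Put $\hat f(X)=\dc{T_r}_X$. By the previous paragraph this is an ideal of $D-X$, and it is generated by $U\cap T_r$ whenever $U$ generates $I$. It does not depend on $r$, because every $T_{r'}$ generates $I$, so that $\dc{T_r}_X=\dc{T_r\cap T_{r'}}_X=\dc{T_{r'}}_X$ if both sets avoid $X$. For $X\subseteq Y$ we may use the same $r$ for both sets, which gives $\hat f(X)=\dc{\hat f(Y)}_X$.

It remains to show that $\hat f(X)=f(X)$ for small $X$. It suffices to do this for $X\supseteq X_0$. Let $T_r$ avoid $X$. Since $f(X)$ generates $I$, every vertex of $T_r$ reaches $f(X)$ inside $T_r$, so $T_r\subseteq f(X)$. Any $v\in f(X)$ then has a common upper bound with $r$ in $f(X)$, and this lies in $T_r$. Thus $f(X)=\dc{T_r}_X$.
\end{proof}

Let $f$ be a forward direction of order $\kappa$, and let $\mu\le\kappa$ be regular and uncountable. A vertex $v$ is \emph{$\mu$-dominating} if $v\in f(X)$ whenever $|X|<\mu$ and $v\notin X$.

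\begin{lemma}\label{lem:dominating}
If $X$ is small, then every $v\in f(X)$ reaches a $\mu$-dominating vertex of $f(X)$ in $D-X$.
\end{lemma}
\begin{proof}
Suppose not, and let $W=f(X)\cap\uc{v}_X$. For each $w\in W$ choose a set $Y_w$ of size less than $\mu$ with $w\notin Y_w$ and $w\notin f(Y_w)$. Closing off in countably many steps, we find a set $Z\ni v$ of size less than $\mu$ such that $Y_w\subseteq Z$ for all $w\in Z\cap W$.

Let $P$ be a path in $D-X$ from $v$ to $f(X\cup Z)$. It lies in $W$. Let $w$ be its last vertex in $Z$. The subpath of $P$ starting at $w$ avoids $Y_w$ and ends in $f(X\cup Z)\subseteq f(Y_w)$. Hence $w\in f(Y_w)$, a contradiction.
\end{proof}

\begin{lemma}[Generation Lemma]\label{lem:generation}
Let $f$ be a forward direction of order $\kappa$ whose values have cofinality at most $\kappa$, and let $\mu\le\kappa$ be regular and uncountable. Then there is a set $U$ of $\mu$-dominating vertices with $|U|\le\kappa$ such that $U\cap f(X)$ generates $f(X)$ whenever $|X|<\mu$.
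\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dominating}, every $f(X)$ is generated by a set $Z(X)$ of $\mu$-dominating vertices with $|Z(X)|=\cof f(X)$. If $\cof f(X_0)\ge\mu$ for some $X_0$ with $|X_0|<\mu$, then $U=Z(X_0)$ is as required, by Lemma~\ref{lem:extension} applied to the restriction of $f$ to order $\mu$. So assume that $|Z(X)|<\mu$ whenever $|X|<\mu$.

Fix $X$ with $|X|<\mu$. A \emph{blocker} for $X$ is a set $Y\subseteq V\sm X$ with $|Y|<\mu$ such that some vertex of $f(X\cup Y)$ cannot reach $Z(X)$ in $D-(X\cup Y)$. Blockers are non-empty. We claim that
\begin{equation}\label{eq:blockers}
\text{some set $B(X)$ of size at most $\mu$ meets every blocker for $X$.}
\end{equation}
For each $x\in f(X)$ fix a path $P_x$ from $x$ to $Z(X)$ in $D-X$. For a blocker $Y$, let $\overline Y$ be the union of $Y$ and all $P_x$ with $x\in Y\cap f(X)$. Then $|\overline Y|<\mu$.

We first show that any two blockers $Y,Y'$ satisfy $\overline Y\cap Y'\ne\emptyset$ or $Y\cap\overline{Y'}\ne\emptyset$. Suppose not, and let $w$ and $w'$ witness that $Y$ and $Y'$ are blockers. Lemma~\ref{lem:bound} gives a vertex $u\in f(X\cup Y\cup Y')$ with $w\le_{X\cup Y}u$ and $w'\le_{X\cup Y'}u$. By the choice of $w$, the path $P_u$ meets $Y$. Let $x$ be its first vertex in $Y\cup Y'$; by symmetry we may assume that $x\in Y$. Following $P_u$ up to $x$ and then $P_x$, we walk from $u$ to $Z(X)$ in $D-(X\cup Y')$. This contradicts the choice of $w'$.

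Now choose blockers $Y_0,Y_1,\dots$ by transfinite recursion for as long as possible, so that $Y_j$ avoids $\overline{Y_i}$ for all $i<j$. If $Y_\mu$ were defined, then $\overline{Y_\mu}$ would meet each of the $\mu$ disjoint sets $Y_i$ with $i<\mu$, which is impossible. So the union of the sets $\overline{Y_i}$ has size at most $\mu$, and it meets every blocker. This proves~\eqref{eq:blockers}.

Next, define recursively for $\alpha<\mu$ a set $X_\alpha=\{b(\beta,\xi):\beta,\xi<\alpha\}$ and an enumeration $(b(\alpha,\xi))_{\xi<\mu}$ of $Z(X_\alpha)\cup B(X_\alpha)$, repetitions allowed. The sets $X_\alpha$ increase and have size less than $\mu$. Their union $U^*$ has size at most $\mu$ and includes all the sets $Z(X_\alpha)$ and $B(X_\alpha)$. Let $U$ be the set of $\mu$-dominating vertices in $U^*$.

Consider any $X$ with $|X|<\mu$ and any $v\in f(X)$. As $\mu$ is regular, $X\cap U^*\subseteq X_\alpha$ for some $\alpha$. The set $Y=X\sm U^*$ avoids $X_\alpha$ and $B(X_\alpha)$, so it is not a blocker for $X_\alpha$. Since $X\subseteq X_\alpha\cup Y$, the vertex $v$ reaches $f(X_\alpha\cup Y)$ in $D-X$, and from there it reaches some $z\in Z(X_\alpha)$ in $D-(X_\alpha\cup Y)$. As $z$ is $\mu$-dominating and not in $X$, it lies in $U\cap f(X)$.
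\end{proof}

\section{Forward directions}\label{sec:forward}
\noindent Let $H$ be a $\lambda$-ray with $\lambda\ge\kappa$. Its branch sets $B_s$ and roots $r_s$ are indexed by the finite subsets of $\lambda$, ordered by inclusion. If $H$ is an ordinary ray $r_0r_1\dots$, we use the indices $s\in\mathbb N$ and put $B_s=\{r_s\}$. In either case any two indices have an upper bound, and every index has finitely many indices below it and $\lambda$ above it.

Say that $s$ is \emph{beyond} $X$ if $B_t$ avoids $X$ for all $t\ge s$. In that case every $t\ge s$ is beyond $X$ and satisfies $r_s\le_X r_t$. As each vertex lies in at most one branch set, we have for every infinite cardinal $\mu$:
\begin{equation}\label{eq:beyond}
\text{if $|X|<\mu$, then fewer than $\mu$ indices are not beyond $X$.}
\end{equation}
In particular, if $X$ is small, then every index lies below one that is beyond $X$. It follows that
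\[
f_H(X):=\dc{\{r_s: s\text{ is beyond }X\}}_X
\]
defines a forward direction of order $\kappa$. Its values have cofinality at most $\lambda$.

\begin{lemma}\label{lem:order}
We have $H\preceq H'$ if and only if $f_H(X)\subseteq f_{H'}(X)$ for all small $X$.
\end{lemma}
\begin{proof}
Suppose that $H\preceq H'$. Let $X$ be small and let $s$ be an index of $H$ beyond $X$. There are $\kappa$ disjoint paths from roots $r_t$ with $t\ge s$ to roots of $H'$. By~\eqref{eq:beyond}, one of them avoids $X$ and ends in a root whose index is beyond $X$. Hence $r_s\in f_{H'}(X)$.

Conversely, assume the inclusions and fix an index $s$ of $H$. Given fewer than $\kappa$ paths, their vertices form a small set $X$. Choose $t\ge s$ beyond $X$. Then $r_t\in f_{H'}(X)$, so $D-X$ contains a path from $r_t$ to a root of $H'$. Thus we can choose $\kappa$ disjoint such paths one after another.
\end{proof}

\noindent So $\preceq$ is a preorder, and we may define $f_\omega:=f_H$ for any $H$ in the forward $\kappa$-end $\omega$.

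\begin{proposition}\label{prop:cube}
Let $\kappa$ be uncountable, and let $f$ be a forward direction of order $\kappa$ whose values have cofinality at most $\kappa$. Then $f=f_H$ for some $\kappa$-ray $H$.
\end{proposition}
\begin{proof}
For every $\mu\in M$ let $U_\mu$ be a set as in the generation lemma. For the at most $\kappa$ pairs $(u,\mu)$ with $\mu\in M$ and $u\in U_\mu$, choose disjoint sets $J(u,\mu)\subseteq\kappa$, where $J(u,\mu)$ has order type $\mu$. Enumerate the finite subsets of $\kappa$ as $(s_\alpha)_{\alpha<\kappa}$ so that each comes after its proper subsets. For example, let $s$ precede $t$ if the largest element of their symmetric difference lies in $t$.

In step $\alpha<\kappa$ we construct the branch set $B_s=I_s\cup O_s$ for $s=s_\alpha$. It will have size at most $\theta$, and $O_s$ will contain a $\mu$-dominating vertex for every $\mu\in M$. If $\alpha\in J(u,\mu)$, we also construct a path $P_\alpha$ from $u$ to $r_s$. These paths are not part of $H$ and may meet it anywhere.

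Let $W$ be the vertex set of the earlier branch sets. It is small, so $|W|<\nu$ for some $\nu\in M$. For each of the finitely many in-neighbours $t$ of $s$ in $Q_\kappa$ pick a $\nu$-dominating vertex $d_t\in O_t$. Then $d_t\in f(W\sm d_t)$. If $\alpha\in J(u,\mu)$, let $Y$ consist of the vertices other than $u$ on the paths $P_\beta$ with $\beta\in J(u,\mu)$ and $\beta<\alpha$. Then $|Y|<\mu$, so $u\in f(Y)$. If $\alpha$ lies in no $J(u,\mu)$, put $Y=\emptyset$ and ignore the references to $u$ below.

By Lemmas~\ref{lem:bound} and~\ref{lem:dominating}, there is a $\nu$-dominating vertex $r_s\in f(W\cup Y)$ that is reachable from each $d_t$ in $D-(W\sm d_t)$ and from $u$ in $D-Y$. Let $P_\alpha$ be a path from $u$ to $r_s$ in $D-Y$. Choose such paths from the $d_t$ to $r_s$ as well, and delete their first vertices. What remains, together with $r_s$, has a finite spanning in-arborescence $I_s\subseteq D-W$ with root $r_s$. Every $d_t$ sends an edge to $I_s$.

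The set $W'=(W\cup I_s)\sm r_s$ has size less than $\nu$, so $r_s\in f(W')$. By Lemma~\ref{lem:dominating} there is, for every $\mu\in M$, a path in $D-W'$ from $r_s$ to a $\mu$-dominating vertex. Let $O_s$ be a spanning out-arborescence, with root $r_s$, of the union of these paths. This completes the construction of a $\kappa$-ray $H$.

To see that $f_H=f$, let $X$ be small and pick $\mu\in M$ with $|X|<\mu$. If $s$ is beyond $X$, then $r_s$ reaches a $\mu$-dominating vertex inside $O_s$, so $r_s\in f(X)$. Thus $f_H(X)\subseteq f(X)$.

For the converse it suffices to show that every $u\in U_\mu\cap f(X)$ lies in $f_H(X)$. The $\mu$ paths $P_\alpha$ with $\alpha\in J(u,\mu)$ meet pairwise only in $u\notin X$, and they end in distinct roots. By~\eqref{eq:beyond}, one of them avoids $X$ and ends in a root whose index is beyond $X$. Hence $u\in f_H(X)$.
\end{proof}

\thmForward*

\begin{proof}
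By Lemma~\ref{lem:order} the map is an order embedding. Let $f$ be a forward direction of order $\kappa$, and let $\lambda\ge\kappa$ be least such that all its values have cofinality at most $\lambda$. No $\lambda'$-ray with $\kappa\le\lambda'<\lambda$ induces $f$, so it remains to find a $\lambda$-ray that does.

If $\lambda>\kappa$, then some value of $f$ has cofinality $\lambda'>\kappa$. Lemma~\ref{lem:extension} extends $f$ to a forward direction of order $\lambda'$ whose values have cofinality at most $\lambda'$. In particular $\lambda'=\lambda$. Proposition~\ref{prop:cube}, applied to this extension with $\lambda$ in place of $\kappa$, gives the desired $\lambda$-ray. If $\lambda=\kappa>\aleph_0$, we apply the proposition to $f$ itself.

Now let $\lambda=\kappa=\aleph_0$. If all values of $f$ have cofinality $1$, then Lemma~\ref{lem:cofone} and the theorem of B\"urger and Melcher yield a solid ray $R$ with $f_R=f$.

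Otherwise some $I=f(X_0)$ has cofinality $\aleph_0$. Choose a generating sequence $u_0\le_{X_0}u_1\le_{X_0}\dots$ of $I$, and join consecutive terms by paths in $D-X_0$. This yields a walk in $I$. As no single vertex generates $I$, the walk is infinite and visits every vertex only finitely often. It therefore contains a ray $R$. This ray has vertices arbitrarily late on the walk, so it generates $I$. Given a finite set $X$, take $r$ as in Lemma~\ref{lem:extension}. Then $R\cap T_r$ is a tail of $R$ that avoids $X$, and $f(X)=\dc{R\cap T_r}_X=f_R(X)$.
\end{proof}

\begin{corollary}
The Zuther ends of $D$ that contain a ray correspond bijectively to the forward directions of order $\aleph_0$ whose values have countable cofinality. If $D$ is countable, they correspond to all forward directions of order $\aleph_0$.
\end{corollary}
\begin{proof}
For rays $R,R'$ and $\kappa=\aleph_0$, the relation $R\preceq R'$ says that there are infinitely many disjoint paths from $R$ to $R'$. Now apply Theorem~\ref{thm:forward}.
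\end{proof}

The witnesses in Theorem~\ref{thm:forward} cannot be improved. Let $\lambda\ge\kappa$ be uncountable, and consider $D=Q_\lambda$ as a $\lambda$-ray in itself. Its forward direction $f$ satisfies $f(\emptyset)=V$. This ideal has cofinality $\lambda$, because every vertex is reachable from only finitely many others. So every length $\lambda$ is needed.

Moreover, by Theorem~\ref{thm:forward}, a digraph has a forward direction of order $\lambda$ if and only if it has $Q_\lambda$ as a butterfly minor. Any other digraph with this property must be a butterfly minor of $Q_\lambda$. The transitive tournament on $\lambda$ is not, since it has vertices that are reachable from infinitely many others.

\section{Vertex-directions and cliques}\label{sec:clique}
\noindent In this section $\kappa$ is uncountable. Let $K$ be a $\kappa$-clique and $X$ a small set. Fewer than $\kappa$ branch sets meet $X$, and the roots of all the others lie in one strong component $g_K(X)$ of $D-X$. This defines a vertex-direction $g_K$ of order $\kappa$.

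Two $\kappa$-cliques $K,K'$ are equivalent if and only if $g_K=g_{K'}$. Indeed, among $\kappa$ disjoint paths between roots, one avoids $X$ and joins roots of branch sets that avoid $X$. Conversely, if $g_K=g_{K'}$, we can choose the paths one after another, as in Lemma~\ref{lem:order}. Hence $C(X,\omega):=g_K(X)$, for $K\in\omega$, is well defined.

\thmClique*

\begin{proof}
It remains to show that every vertex-direction $g$ of order $\kappa$ has the form $g_K$. By Lemma~\ref{lem:cofone}, $g$ defines forward directions both of $D$ and of its reverse. We call their $\mu$-dominating vertices \emph{$\mu$-dominating} and \emph{reverse $\mu$-dominating}, respectively. By Lemma~\ref{lem:dominating}, every $g(X)$ contains vertices of both kinds, for every $\mu\in M$.

We shall use the following observation.
\begin{enumerate}
\item[$(*)$] Let $|W|<\nu\in M$, and let $x,y\in W$ be distinct, with $x$ being $\nu$-dominating and $y$ reverse $\nu$-dominating. Then some path from $x$ to $y$ has no inner vertex in $W$.
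\end{enumerate}
Indeed, $x$ reaches $g(W)$ in $D-(W\sm x)$, the vertex $y$ is reachable from $g(W)$ in $D-(W\sm y)$, and $g(W)$ is strongly connected.

In step $\alpha<\kappa$ we construct a branch set $I_\alpha\cup O_\alpha$ of size at most $\theta$. For every $\mu\in M$, the arborescence $O_\alpha$ will contain a $\mu$-dominating vertex and $I_\alpha$ a reverse $\mu$-dominating vertex. For each $\beta<\alpha$ we also construct a path from $O_\beta$ to $I_\alpha$ and a path from $O_\alpha$ to $I_\beta$. Up to the end of step $\alpha$ we thus use at most $\theta+|\alpha|$ vertices. Choose $\nu\in M$ greater than this.

Let $W$ be the set of vertices used before step $\alpha$. Take a path $P$ in $g(W)$ from a reverse $\nu$-dominating vertex $a$ to a $\nu$-dominating vertex $r_\alpha$. By Lemma~\ref{lem:dominating}, $r_\alpha$ reaches a $\mu$-dominating vertex in $D-((W\cup P)\sm r_\alpha)$ for every $\mu\in M$. Choose one such path for each $\mu$, and let $O_\alpha$ be a spanning out-arborescence of their union with root $r_\alpha$. In the same way we find in $D-((W\cup P\cup O_\alpha)\sm a)$ an in-arborescence of size at most $\theta$, with root $a$, that contains a reverse $\mu$-dominating vertex for every $\mu\in M$. Its union with $P$ is $I_\alpha$. Now choose the connecting paths one at a time by $(*)$, each with no previously used vertex in its interior.

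After all $\kappa$ steps, add every connecting path, without its last edge and last vertex, to the out-arborescence in which it starts. The result is a $\kappa$-clique $K$.

Given a small set $X$, pick $\mu\in M$ with $|X|<\mu$ and a branch set that avoids $X$. Within this branch set, the root reaches a $\mu$-dominating vertex and is reachable from a reverse $\mu$-dominating vertex. So the root lies in $g(X)$, and $g_K(X)=g(X)$.
\end{proof}

Connectoids have no paths, but a similar argument applies to them if finite sets take over the role of dominating vertices. Following~\cite{BR}, let $S$ be a set and $\mathcal F$ a family of finite subsets of $S$ that contains $\emptyset$ and all singletons and is closed under unions of two intersecting members. A set $C\subseteq S$ is \emph{connected} if any two of its elements lie in a member of $\mathcal F$ included in $C$. The connected sets form a \emph{connectoid} on $S$. The maximal connected subsets of $S\sm X$ are its \emph{components}, and they partition it. A \emph{direction of order $\kappa$} assigns a component $d(X)$ of $S\sm X$ to every small $X$, with $d(Y)\subseteq d(X)$ for $X\subseteq Y$.

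A \emph{weak $\kappa$-clique} consists of non-empty connected sets $B_\alpha$ and finite sets $L_{\alpha\beta}$, for $\beta<\alpha<\kappa$, all pairwise disjoint, such that every $B_\alpha\cup L_{\alpha\beta}\cup B_\beta$ is connected. For small $X$, all but fewer than $\kappa$ of the $B_\alpha$ lie in one component of $S\sm X$. Thus every weak $\kappa$-clique induces a direction. Call two of them \emph{equivalent} if they select the same component for every small $X$. The following theorem extends \cite[Theorem~1.1]{BR}, which treats order $\aleph_0$, to all other infinite orders.

\begin{theorem}\label{thm:connectoid}
For every uncountable $\kappa$, the directions of order $\kappa$ of a connectoid correspond bijectively to its equivalence classes of weak $\kappa$-cliques.
\end{theorem}
\begin{proof}
We have to show that every direction $d$ is induced by a weak $\kappa$-clique. For $\mu\in M$, call a non-empty finite set $F$ \emph{$\mu$-dominating} if $F\subseteq d(Y)$ whenever $|Y|<\mu$ and $Y\cap F=\emptyset$.

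We claim that every $d(X)$ includes such a set. If not, choose for each non-empty finite $F\subseteq d(X)$ a set $Y_F$ that witnesses the failure. There is a set $Z$ of size less than $\mu$ that meets $d(X)$ and includes $Y_F$ for all non-empty finite $F\subseteq Z\cap d(X)$. Let $C\subseteq d(X)$ be a finite connected set that meets both $Z$ and $d(X\cup Z)$, and put $F=C\cap Z$. Then $C$ avoids $Y_F$ and meets $d(X\cup Z)\subseteq d(Y_F)$. Hence $F\subseteq C\subseteq d(Y_F)$, a contradiction.

In step $\alpha<\kappa$, let $W$ be the set used so far; it has size at most $\theta+|\alpha|$. Choose a connected set $B_\alpha\subseteq d(W)$ of size at most $\theta$ that includes a $\mu$-dominating set for every $\mu\in M$. Then $B_\alpha\subseteq d(Y)$ for every small set $Y$ that avoids $B_\alpha$.

For each $\beta<\alpha$ in turn, let $Y$ consist of all elements used so far outside $B_\alpha\cup B_\beta$. Both $B_\alpha$ and $B_\beta$ lie in $d(Y)$, so some finite connected set $C\subseteq d(Y)$ meets both. Put $L_{\alpha\beta}=C\sm(B_\alpha\cup B_\beta)$. This yields a weak $\kappa$-clique. It induces $d$, because every $B_\alpha$ that avoids a small set $X$ lies in $d(X)$.
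\end{proof}

\section{Limit edges and edge-directions}\label{sec:limit}
\noindent Let $\kappa$ again be any infinite cardinal. For small $X$, the \emph{$X$-parts} of $D$ are the strong components of $D-X$ and the singleton subsets of $X$. They partition $V$, and the $Y$-parts refine the $X$-parts if $X\subseteq Y$. For a vertex $v$ let $C(X,v)$ be the $X$-part that contains it. Thus $C(X,a)$ is defined whenever $a$ is a vertex or a $\kappa$-end, and the map $C(\,\cdot\,,a)$ determines $a$.

A \emph{bundle} of $D-X$ is a non-empty set consisting of all the edges from one $X$-part to another, where at most one of the two parts lies in $X$. An \emph{edge-direction of order $\kappa$} sends every small $X$ to a strong component or a bundle of $D-X$, takes a bundle as its value at least once, and satisfies $f(Y)\subseteq f(X)$ for $X\subseteq Y$. Here a strong component includes a bundle if it contains its edges, while a bundle never includes a strong component.

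Let $a$ and $b$ be distinct, each a vertex or a $\kappa$-end, and not both vertices. The pair $e=(a,b)$ is a \emph{$\kappa$-limit edge} if $D$ has an edge from $C(X,a)$ to $C(X,b)$ for every small $X$ for which these parts differ. In that case let $f_e(X)$ be the bundle of all such edges if the parts differ, and $f_e(X)=C(X,a)$ otherwise. Then $f_e$ is an edge-direction. For $\kappa=\aleph_0$ these notions are equivalent to those in~\cite{BM}. Given Theorem~\ref{thm:clique}, we can argue as is done there.

\thmLimit*

\begin{proof}
Let $f$ be an edge-direction. If $f(X)$ is a bundle, let $A_X$ and $B_X$ be the $X$-parts that contain the tails and the heads of its edges, respectively. Otherwise put $A_X=B_X=f(X)$. For $X\subseteq Y$, the inclusion $f(Y)\subseteq f(X)$ implies that $A_Y$ meets $A_X$, so $A_Y\subseteq A_X$.

Suppose that $A_X=\{v\}\subseteq X$ for some $X$. Then $A_{X\cup X'}=\{v\}$, and hence $A_{X'}=C(X',v)$, for every small $X'$. If there is no such $X$, then $X\mapsto A_X$ is a vertex-direction. It then comes from a $\kappa$-end, by Theorem~\ref{thm:clique} or by the theorem of B\"urger and Melcher. In both cases there is a unique $a$ with $A_X=C(X,a)$ for all small $X$. Likewise there is a unique $b$ with $B_X=C(X,b)$ for all small $X$.

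We have $a\ne b$, because some value of $f$ is a bundle. They are not both vertices, for otherwise $A_X$ and $B_X$ would both lie in $X=\{a,b\}$. Whenever $A_X\ne B_X$, the set $f(X)$ of edges from $A_X$ to $B_X$ is non-empty. Hence $e=(a,b)$ is a $\kappa$-limit edge, and it is the only one with $f_e=f$.
\end{proof}

\section{Tangles}\label{sec:tangles}
\noindent A \emph{separation} of $D$ is a pair $(A,B)$ with $A\cup B=V$ and no edge from $B\sm A$ to $A\sm B$. Its \emph{separator} is $A\cap B$. A \emph{tangle of order $\kappa$} declares one side of every separation with small separator to be \emph{lesser}, so that no three lesser sides cover $V$. For finite orders this is the definition from~\cite{GKKK}. Note that $D$ and its reverse have the same tangles.

Given a tangle $\tau$, call a vertex set \emph{$\tau$-negligible} if finitely many lesser sides cover it, and \emph{$\tau$-large} if its complement is $\tau$-negligible. A statement holds for \emph{$\tau$-almost every} vertex if it holds on a $\tau$-large set. We omit $\tau$ when it is clear.

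The set $V$ is not negligible. Indeed, let $A_1$ and $A_2$ be the lesser sides of $(A_1,B_1)$ and $(A_2,B_2)$. Then $A_1\cup A_2$ is the lesser side of $(A_1\cup A_2,B_1\cap B_2)$, since $A_1$, $A_2$ and $B_1\cap B_2$ cover $V$. The same holds for second sides, so every negligible set is covered by two lesser sides. Hence finitely many large sets always have a common vertex.

Every small set $X$ is negligible, being the lesser side of $(X,V)$. If $T\subseteq V\sm X$ is up-closed under $\le_X$, then $(V\sm T,T\cup X)$ is a separation with separator $X$, and every separation with separator $X$ has this form. So every up-closed set, and hence every down-closed set, is large or negligible. Moreover, $\tau$ is determined by which up-closed sets are large.

Every forward direction $f$ of order $\kappa$ \emph{induces} a tangle $\tau_f$ as follows. Given $(A,B)$ with small separator $X$, let $A$ be lesser if $B\sm A$ meets $f(X)$, and let $B$ be lesser otherwise. To check the tangle axiom, consider three separations $(A_i,B_i)$ with small separators $X_i$. Pick $v_i\in f(X_i)$, in $B_i\sm A_i$ if possible. The vertex $u\in f(X_1\cup X_2\cup X_3)$ provided by Lemma~\ref{lem:bound} lies in none of the three lesser sides.

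An up-closed set of $D-X$ is $\tau_f$-large if and only if it meets $f(X)$. Consequently $f(X)$ is $\tau_f$-large, and it consists of precisely those $v$ for which $\uc{v}_X$ is $\tau_f$-large. Forward $\kappa$-ends and $\kappa$-ends induce tangles through their forward directions.

\thmTangle*

\begin{proof}
For small $X$ put
\[
F(X)=\{v\notin X:\uc{v}_X\text{ is large}\},\qquad
F'(X)=\{v\notin X:\dc{v}_X\text{ is large}\}.
\]
The first set is down-closed in $D-X$ and the second is up-closed, so each is large or negligible. Both decrease as $X$ grows.

We claim that $\tau$ is induced by a forward direction of $D$ if and only if $F(X)$ is large for every small $X$. We have just seen that this condition is necessary. Suppose that it holds. For $u,v\in F(X)$ the large sets $\uc{u}_X$, $\uc{v}_X$ and $F(X)$ have a common vertex, so $F(X)$ is an ideal. For $X\subseteq Y$ and $v\in F(X)$ the large sets $\uc{v}_X$ and $F(Y)$ meet, so $F(X)=\dc{F(Y)}_X$. Thus $F$ is a forward direction. An up-closed set of $D-X$ is large if and only if it meets $F(X)$, so $\tau=\tau_F$. This proves the claim. The same statement holds for $F'$ and the reverse of $D$.

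By the claim and Theorem~\ref{thm:forward}, (i) fails if and only if some $F(X_1)$ and some $F'(X_2)$ are negligible. Passing to $X_1\cup X_2$, we see that this happens if and only if $F(X)$ and $F'(X)$ are both negligible for some small $X$. That is precisely (ii).

If (ii) holds, we can recursively choose vertices $v_0,v_1,\dots$ outside $X\cup F(X)\cup F'(X)$ so that $v_n$ avoids the negligible set $\bigcup_{i<n}(\uc{v_i}_X\cup\dc{v_i}_X)$. These vertices form an infinite independent set.

For the last assertion, suppose first that all the sets $F(X)$ and $F'(X)$ are large. For $v\in F(X)\cap F'(X)$, the strong component $\uc{v}_X\cap\dc{v}_X$ is large, so every vertex of $F(X)$ reaches it in $D-X$. Hence all values of $F$ have cofinality $1$. By Lemma~\ref{lem:cofone}, together with Theorem~\ref{thm:clique} or the theorem of B\"urger and Melcher, $\tau$ is induced by a $\kappa$-end. Conversely, suppose that a $\kappa$-end $\omega$ induces $\tau$, and let $v\in C(X,\omega)$. Then $\uc{v}_X$ and $\dc{v}_X$ are both large. So their intersection $C(X,\omega)$ is large and lies in $F(X)\cap F'(X)$.
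\end{proof}

\end{document}
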